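\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Sand}{\mathsf{Sand}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Name}{\mathrm{Name}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\Last}{\mathrm{Last}}
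\newcommand{\Port}{\mathrm{Port}}
\newcommand{\Hub}{\mathrm{Hub}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\fst}{\mathit{first}}
\newcommand{\lst}{\mathit{last}}

\title{No Dichotomy for Edge Deletion, Completion and Sandwich Problems
with Finitely Many Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Lewis--Yannakakis theorem, vertex deletion to any nontrivial hereditary class of graphs is NP-hard. For edge deletion and edge completion, a dichotomy between P and NP-complete is known when one induced subgraph is forbidden. We show that it does not extend to finite sets of forbidden induced subgraphs. If $\PT\neq\NP$, then each of the edge deletion, edge completion and sandwich problems is NP-intermediate for some such set, and no algorithm can tell the tractable sets from the NP-complete ones. The construction adapts the partial successor relations with which Dawar and Sankaran studied preservation under extensions. It also yields a finitely bounded structure with an NP-intermediate constraint satisfaction problem, and proves a conjecture of Bodirsky and Guzm\'an-Pro.
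\end{abstract}

\section{Introduction}\label{sec:intro}

A graph modification problem asks whether a few changes suffice to bring a given graph into a fixed class. When the changes are vertex deletions, the complexity is well understood. Lewis and Yannakakis~\cite{LY} showed that the problem is NP-hard for every nontrivial class closed under induced subgraphs. The search for a comparable classification of \emph{edge} deletion problems goes back to Yannakakis~\cite{Yan} (see~\cite{CDFG} for a survey). Alon, Shapira and Sudakov~\cite{ASS} proved NP-hardness for every nontrivial subgraph-closed class that contains all bipartite graphs. For classes defined by one forbidden induced subgraph $H$, Aravind, Sandeep and Sivadasan~\cite{AravindSS} obtained a full dichotomy: edge deletion is NP-complete if $H$ has at least two edges, and is in P otherwise. The dual statement holds for edge completion.

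The natural next case is that of a finite set $\cF$ of forbidden induced subgraphs. Here the class can be recognized in polynomial time, and the modification problems are in NP and fixed-parameter tractable~\cite{Cai}. Is each of them either in P or NP-complete? The same question arises for the sandwich problems of Golumbic, Kaplan and Shamir~\cite{GKS}, which have been classified for many particular sets $\cF$ (e.g.~\cite{DFST}). We show that the answer is no for deletion, completion and sandwich problems alike, unless $\PT=\NP$. Under the same assumption there is no effective classification even of those finite sets that do fall on one side or the other.

The closest earlier work we know of is by Bodirsky and Guzm\'an-Pro. In~\cite{BGsand} they exhibit a coNP-intermediate sandwich problem, for a class that is not given by finitely many forbidden induced subgraphs. In~\cite{BGeso} they study \emph{extensional ESO}, the family of problems that ask whether some relations of the input can be enlarged so as to satisfy a fixed first-order sentence. They relate it to the constraint satisfaction problems of finitely bounded structures, and conjecture that it contains NP-intermediate problems. Our result proves this conjecture, with a universal sentence and a single enlarged binary relation. We also obtain an NP-intermediate constraint satisfaction problem whose template is itself finitely bounded. Intermediate problems were previously known for other kinds of infinite templates, including reducts of finitely bounded ones (see~\cite{BodGrohe,Bod}).

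Feder and Vardi~\cite{FV}, and later Kun and Ne\v{s}et\v{r}il~\cite{KN}, proved non-dichotomy theorems for colouring problems with forbidden patterns. There the colours are not part of the input, and so can be used to mark the well-formed portions of it. In an edge modification problem nothing is hidden. Any mark that a solution might add can already be present in the input, so that hard constraints can be switched on where they should not be.

Our way around this comes from the work of Dawar and Sankaran~\cite{DS} on the failure of the {\L}o\'s--Tarski theorem in the finite, which builds on an example of Tait~\cite{Tait}. They use the fact that totality of a partial successor relation, on its face a universal condition, amounts to the existence of a path. They then iterate, letting a step at one level count only if a total path runs beneath it at the level below. We use this device to wire up a Boolean formula. Each connection between a variable and a clause is routed along the whole length of a partial successor relation. If the relation is total, it certifies that the formula belongs to a prescribed polynomial-time set. If it has a gap, every connection is cut and the instance is easy. Totality is never recorded by a mark, so the input cannot forge it.

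Section~\ref{sec:prelim} fixes notation and states the two classical results that we need. Section~\ref{sec:prop} defines the properties, first for relational structures and then for graphs. Section~\ref{sec:proof} determines the complexity of the resulting problems. The final section discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, undirected and loopless. For graphs on the same vertex set, $G\le G'$ means that every edge of $G$ is an edge of $G'$. A graph is \emph{$\cF$-free} if none of its induced subgraphs is isomorphic to a member of $\cF$. For a finite set $\cF$ we consider three problems, all in NP.
\begin{itemize}
\item $\Del(\cF)$: given $G$ and $b$, can $G$ be made $\cF$-free by deleting at most $b$ edges?
\item $\Com(\cF)$: given $G$ and $b$, can $G$ be made $\cF$-free by adding at most $b$ edges?
\item $\Sand(\cF)$: given $G_1\le G_2$, is there an $\cF$-free $G$ with $G_1\le G\le G_2$?
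\end{itemize}
Two problems are \emph{equivalent} if each has a polynomial-time many-one reduction to the other. If $\overline{\cF}$ consists of the complements of the graphs in $\cF$, then $\Del(\overline{\cF})$ and $\Com(\cF)$ are equivalent. A problem is \emph{NP-intermediate} if it is in $\NP\setminus\PT$ and is not NP-hard, even under polynomial-time Turing reductions.

A first-order formula is \emph{universal} (\emph{existential}) if its negation normal form has only universal (existential) quantifiers. An existential formula without negation is \emph{existential positive}. Such formulas may contain equalities, and are preserved by homomorphisms. A prenex universal sentence with $q$ variables fails in a graph exactly when it fails in an induced subgraph with at most $q$ vertices. This gives the following.

\begin{lemma}\label{lem:forb}
From a universal sentence $\varphi$ one can compute a finite set $\cF$ such that the graphs satisfying $\varphi$ are exactly the $\cF$-free graphs.
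\end{lemma}

Write $[n]=\{1,\dots,n\}$. An \emph{$r$-CNF} with $n\ge2$ variables is a structure $F$ with universe $[n]$ and an $r$-ary relation $C_\varepsilon$ for each $\varepsilon\in\{0,1\}^r$. An assignment $\alpha\colon[n]\to\{0,1\}$ \emph{satisfies} $F$ if $(\alpha(x_1),\dots,\alpha(x_r))\ne\varepsilon$ whenever $(x_1,\dots,x_r)\in C_\varepsilon$. We encode $F$ by the truth tables of its relations. For a set $\cS$ of $r$-CNFs, the \emph{extension problem} is as follows.
\begin{itemize}
\item $\Ext(\cS)$: given $F$ and a partial assignment $\rho$, is it true that $F\in\cS$ and $\rho$ extends to an assignment satisfying $F$?
\end{itemize}

The first classical result is the description of polynomial-time computations by universal sentences over a successor relation. It comes from the proof of Fagin's theorem~\cite{Fagin}. In the form below it is part of Gr\"adel's theorem that existential second-order Horn logic captures P on successor structures~\cite{Gradel}. The additional relations encode the run of the machine.

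\begin{theorem}\label{thm:fagin}
Let $\cS$ be a polynomial-time decidable set of $r$-CNFs. There are a finite relational vocabulary $\tau$, containing the symbols $C_\varepsilon$, a binary symbol $S$ and unary symbols $\Min$ and $\Max$, and a quantifier-free $\tau$-formula $\theta(\bar x)$ with the following property. An $r$-CNF $F$ on $[n]$ is in $\cS$ if and only if it has a $\tau$-expansion satisfying $\forall\bar x\,\theta$ in which $S$ is the successor relation, $\Min=\{1\}$ and $\Max=\{n\}$. For $F\in\cS$, such an expansion can be found in polynomial time. Both $\tau$ and $\theta$ can be computed from a polynomially clocked machine deciding $\cS$.
\end{theorem}

The second is Ladner's theorem~\cite{Ladner}. As we need a particular form of it, we recall his argument. For $H\subseteq\mathbb N$, let $\cS_H$ be the set of $3$-CNFs whose number of variables lies in $H$. The problem $\Ext(\cS_{\mathbb N})$ is NP-complete.

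\begin{lemma}\label{lem:ladner}
If $\PT\ne\NP$, there is a set $H$ such that $\cS_H$ is decidable in polynomial time and $\Ext(\cS_H)$ is NP-intermediate.
\end{lemma}
\begin{proof}
Enumerate the polynomially clocked machines as $M_0,M_1,\dots$ and the polynomially clocked oracle machines as $N_0,N_1,\dots$. We define a function $d$ with $d(0)=0$ and put $H=\{n: d(n)\text{ is even}\}$. To obtain $d(n+1)$, run $n$ steps of an exhaustive search for an input on which
\begin{itemize}
\item $M_i$ disagrees with $\Ext(\cS_H)$, if $d(n)=2i$;
\item $N_i$ with oracle $\Ext(\cS_H)$ disagrees with $\Ext(\cS_{\mathbb N})$, if $d(n)=2i+1$.
\end{itemize}
The search meets only formulas with at most $n$ variables, so it needs only $d(0),\dots,d(n)$. Put $d(n+1)=d(n)+1$ if it succeeds and $d(n+1)=d(n)$ otherwise. Then $d(n)$ is computable in time polynomial in $n$.

If $d$ were eventually $2i$, then $M_i$ would decide $\Ext(\cS_H)$, a finite variant of $\Ext(\cS_{\mathbb N})$. If $d$ were eventually $2i+1$, then $N_i$ would decide $\Ext(\cS_{\mathbb N})$ with a finite oracle. Either case gives $\PT=\NP$. So $d$ is unbounded, and every $M_i$ and every $N_i$ fails on some input.
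\end{proof}

\section{The Hereditary Properties}\label{sec:prop}

Fix a polynomial-time decidable set $\cS$ of $r$-CNFs, and take $\tau$ and $\theta$ from Theorem~\ref{thm:fagin}. We associate with $\cS$ a universally defined class of labelled structures, and then a universally defined class of graphs.

\subsection{Relational Definitions}

Choose $k\ge2$ at least as large as the number of variables of $\theta$ and every arity in $\tau$. In particular $k\ge r$. In this subsection, $\bar x$ and $\bar y$ are $k$-tuples of variables. Let $\tau^=$ be $\tau$ together with the equality symbol. The vocabulary $\sigma$ consists of $\tau$, a $(k+1)$-ary symbol $\Name$ and, for each $R\in\tau^=$, a symbol $R^c$ of the same arity. The symbol $R^c$ is meant to stand for the complement of $R$; such pairs are used in a similar way by Chen and Flum~\cite{CF}. Let $\theta^-$ be obtained from the negation normal form of $\theta$ by replacing each unnegated atom $R(\bar z)$, where $R\in\tau^=$, with $\neg R^c(\bar z)$. Thus every atom of $\theta^-$ is negated.

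\begin{definition}
A \emph{frame} is a finite $\sigma$-structure satisfying the universal closures of the \emph{uniqueness axioms}
\begin{gather*}
S(x,y)\wedge S(x',y')\to(x=x'\leftrightarrow y=y'),\\
\Name(u,\bar x)\wedge\Name(v,\bar y)\to(u=v\leftrightarrow\bar x=\bar y),\\
\Min(x)\wedge\Min(y)\to x=y,\qquad \Max(x)\wedge\Max(y)\to x=y,
\end{gather*}
and of the \emph{prohibitions}
\begin{gather*}
\neg(\Min(x)\wedge\Max(x)),\qquad
\neg(S(x,y)\wedge\Min(y)),\qquad
\neg(S(x,y)\wedge\Max(x)),\\
\neg(R(\bar z)\wedge R^c(\bar z))\ \text{ for }R\in\tau^=,\qquad
\Name(u,\bar x)\to\theta^-(\bar x).
\end{gather*}
\end{definition}

These axioms do not require anything to exist. The relation $S$ may have gaps, a tuple may lack a name, and a tuple may belong to neither $R$ nor $R^c$. We now define, on top of $S$, a second partial successor relation which is interrupted by each of these defects. Writing $a(R)$ for the arity of $R$, let
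\begin{align*}
\Cell(u,\bar x) &:= \Name(u,\bar x)\wedge\bigwedge_{R\in\tau^=}
 \big(R(x_1,\dots,x_{a(R)})\vee R^c(x_1,\dots,x_{a(R)})\big),\\
\Next(\bar x,\bar y) &:= \bigvee_{i\le k}\Big(\bigwedge_{j<i}x_j=y_j\ \wedge\ S(x_i,y_i)\ \wedge\
 \bigwedge_{j>i}\big(\Max(x_j)\wedge\Min(y_j)\big)\Big),\\
\Succ(u,v) &:= \exists\bar x\,\exists\bar y\,\big(\Cell(u,\bar x)\wedge\Cell(v,\bar y)\wedge\Next(\bar x,\bar y)\big),\\
\First(u) &:= \exists x\,\big(\Min(x)\wedge\Cell(u,x,\dots,x)\big),\\
\Last(u) &:= \exists x\,\big(\Max(x)\wedge\Cell(u,x,\dots,x)\big).
\end{align*}
All five formulas are existential positive.

Next we define the wiring. A \emph{labelling} of a $\sigma$-structure with universe $A$ consists of $2r$ functions $f_1,\dots,f_r,g_1,\dots,g_r\colon A^2\to\{0,1\}$. We let $h$ range over these $2r$ symbols, and call a triple $(h,u,z)$ with $u,z\in A$ a \emph{slot}. A \emph{partial labelling} gives values to some of the slots.

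\begin{definition}
A labelling is \emph{valid} if it satisfies the universal closures of the following, for all $h$, all $i,j\le r$ and all $\varepsilon\in\{0,1\}^r$.
\begin{enumerate}
\item[(W1)] $\Succ(z,z')\to h(u,z)=h(u,z')$.
\item[(W2)] $f_i(u,u)=g_i(u,u)$.
\item[(W3)] $\First(z)\wedge\Cell(u,\bar x)\wedge\Cell(v,\bar y)\wedge x_i=y_j\to f_i(u,z)=f_j(v,z)$.
\item[(W4)] $\Last(z)\wedge\Cell(u,\bar x)\wedge C_\varepsilon(x_1,\dots,x_r)\to
 (g_1(u,z),\dots,g_r(u,z))\ne\varepsilon$.
\end{enumerate}
The problem $\Lab$ asks, given a finite $\sigma$-structure and a partial labelling, whether the structure is a frame and the partial labelling extends to a valid one.
\end{definition}

Informally, when $u$ names $\bar x$, the value of the variable $x_i$ is picked up at the first cell by (W3). It travels to $u$ along $f_i(u,\cdot)$, is handed over by (W2), and travels on to the last cell along $g_i(u,\cdot)$. There (W4) tests it against the clauses on $x_1,\dots,x_r$.

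\begin{lemma}\label{lem:pull}
Let $\pi\colon\str A\to\str B$ be a homomorphism of finite $\sigma$-structures, where $\str B$ is a frame with a valid labelling. Suppose that $\pi$ is injective or that $\str A$ satisfies the uniqueness axioms. Then $\str A$ is a frame, and giving each slot $(h,u,z)$ the value $h(\pi u,\pi z)$ is a valid labelling of $\str A$.
\end{lemma}
\begin{proof}
An injective homomorphism carries a violation of a uniqueness axiom to a violation in $\str B$, so $\str A$ satisfies these axioms in either case. Each prohibition is equivalent to the negation of an existential positive formula, and so holds in $\str A$. The premises of (W1)--(W4) are existential positive, and their conclusions concern only the values of slots.
\end{proof}

\subsection{Graph Definitions}

In a graph, the structure will be encoded by triangles and the labelling by edges that lie in no triangle. Let $\sigma'$ be $\sigma$ with one more symbol $\Port$, of arity $1+4r$. Its last $4r$ places are indexed by the pairs $(h,c)$ with $c\in\{0,1\}$. Fix pairwise distinct integers, all at least $4$: one integer $\ell(R)$ for each $R\in\sigma'$, and one integer $\ell(j)$ for each $j$ from $0$ to the largest arity in $\sigma'$.

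Let $\Tri(x,y)$ say that $xy$ is an edge of a triangle. Let $\Hub_\ell(v)$ say that there are distinct $w_1,\dots,w_\ell$ such that $vw_iw_{i+1}$ is a triangle for every $i$ modulo $\ell$. For $R\in\sigma'$ of arity $a$, define
\begin{multline*}
R^*(x_1,\dots,x_a):=\exists y\,\exists y_1\cdots\exists y_a\Big(\Hub_{\ell(R)}(y)\ \wedge\\
\bigwedge_{1\le j\le a}\big(\Hub_{\ell(j)}(y_j)\wedge\Hub_{\ell(0)}(x_j)\wedge\Tri(y,y_j)\wedge\Tri(y_j,x_j)\big)\Big).
\end{multline*}
These formulas are existential. The relations that they define depend only on the set of triangles, and can only grow when edges are added.

If $\Port^*(u,\bar p)$ holds in a graph, we call $u$ an \emph{element} and the entries of $\bar p$ \emph{ports}. The graph is \emph{tidy} if
\begin{enumerate}
\item[(T1)] each tuple in $\Port^*$ has distinct entries, and different tuples in $\Port^*$ share no entry;
\item[(T2)] no two elements are adjacent, no two ports are adjacent, and no element has a common neighbour with a port.
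\end{enumerate}
In a tidy graph $G$ no port is an element, and each element $u$ has its own uniquely determined ports $u_{h,c}$. Let $\str A(G)$ be the $\sigma$-structure, possibly empty, that the relations $R^*$ induce on the elements. The \emph{$c$-rail} of a slot $(h,u,z)$ of $\str A(G)$ is the pair of vertices $\{u_{h,c},z\}$. Each slot has two rails, and no pair is a rail of two slots.

\begin{definition}
A graph $G$ is \emph{good} if it is tidy, $\str A(G)$ is a frame, exactly one rail of each slot is an edge, and the labelling that gives a slot the value $c$ when its $c$-rail is an edge is valid.
\end{definition}

\begin{lemma}\label{lem:F}
There is a finite set $\cF$, computable from $\tau$ and $\theta$, such that a graph is $\cF$-free if and only if it is good or complete.
\end{lemma}
\begin{proof}
Conditions (T1) and (T2), and the condition that each slot has exactly one rail present, are conjunctions of universally quantified implications with existential premises and quantifier-free conclusions. So they are universal.

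Write each frame axiom and each of (W1)--(W4) in prenex form. All quantifiers are then universal, and the symbols of $\sigma$ occur only negatively. For each variable $u$, quantify universally over new variables $u_{h,c}$ and add the premise $\Port^*(u,(u_{h,c})_{h,c})$. Replace each $R\in\sigma$ by $R^*$, and express $h(u,z)=c$ by saying that $u_{h,c}$ and $z$ are adjacent. Existential formulas have been inserted only in negative positions, so the result is universal. Given the conditions of the first paragraph, it says that the axiom holds in the labelled structure $\str A(G)$.

Thus goodness is universal. So is completeness, and hence so is their disjunction. Now apply Lemma~\ref{lem:forb}.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We show that the set $\cF$ of Lemma~\ref{lem:F} gives problems of exactly the complexity of $\Ext(\cS)$. The proof passes through $\Lab$, and its two halves are Lemmas~\ref{lem:lab} and~\ref{lem:graph}. We first record the theorem and its consequences.

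\begin{theorem}\label{thm:main}
Let $\cS$ be a polynomial-time decidable set of $r$-CNFs with a satisfiable member. There is a finite set $\cF$ of graphs, none of them complete, such that $\Com(\cF)$, $\Sand(\cF)$ and $\Del(\overline{\cF})$ are all equivalent to $\Ext(\cS)$. The set $\cF$ can be computed from a polynomially clocked machine deciding $\cS$.
\end{theorem}
\begin{proof}
Take $\cF$ from Lemma~\ref{lem:F}. It has no complete member, because complete graphs are $\cF$-free. By Lemma~\ref{lem:lab}, $\Ext(\cS)$ is equivalent to $\Lab$. By Lemma~\ref{lem:graph}, $\Lab$ is equivalent to both $\Com(\cF)$ and $\Sand(\cF)$. Complementation gives the claim for deletion.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $\PT\ne\NP$.
\begin{enumerate}
\item There is a finite set $\cF$ such that $\Com(\cF)$, $\Sand(\cF)$ and $\Del(\overline{\cF})$ are NP-intermediate.
\item For each of the three kinds of problem, no algorithm decides from a finite set of graphs whether the problem is in P, even under the promise that it is in P or NP-complete.
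\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply the theorem to the set $\cS_H$ of Lemma~\ref{lem:ladner}, which has a satisfiable member since $\Ext(\cS_H)\notin\PT$. For (2), given a Turing machine $T$, let $H$ consist of $2$ and all $n$ such that $T$ halts on the empty input within $n$ steps. If $T$ halts, $\Ext(\cS_H)$ is NP-complete, and otherwise it is finite. The set $\cF$ for $\cS_H$ is computable from $T$, so such an algorithm would solve the halting problem.
\end{proof}

\subsection{Total Frames and Frames with Gaps}

Let $\str A$ be a frame. If $\Cell(u,\bar x)$ holds, we call $u$ a \emph{cell} and $\bar x$ its \emph{address}. By the uniqueness axioms, a cell and its address determine each other. There is at most one cell satisfying $\First$ and at most one satisfying $\Last$; we call them $\fst$ and $\lst$ when they exist. Write $\langle u\rangle$ for the connected component of $u$ in the undirected graph of $\Succ$ on the universe of $\str A$.

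The frame is \emph{total} if $\fst$ and $\lst$ exist and lie in the same component. This component is then its \emph{spine}. The spine of a frame that is not total is defined to be empty.

\begin{lemma}\label{lem:total}
A total frame contains a simple $S$-path $a_1,\dots,a_n$, with $n\ge2$, $\Min(a_1)$ and $\Max(a_n)$, such that the addresses of the cells in the spine are exactly the $k$-tuples over $\{a_1,\dots,a_n\}$. When $a_j$ is identified with $j$, the relations $C_\varepsilon$ induce on this path an $r$-CNF $F_{\str A}\in\cS$.
\end{lemma}
\begin{proof}
Suppose that $\Next(\bar x,\bar y)$ holds by its $i$th disjunct. By the prohibitions, $i$ is the last place at which $\bar x$ is not in $\Max$, and also the last place at which $\bar y$ is not in $\Min$. With the uniqueness axioms, this shows that each of $\bar x$ and $\bar y$ determines the other. Hence $\Succ$ is a partial injection, $\fst$ has no predecessor and $\lst$ has no successor. The spine is therefore a directed path from $\fst$ to $\lst$.

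Let $a_1,\dots,a_n$ be the maximal $S$-path starting at the element of $\Min$. It does not repeat, since $S$ is injective and $a_1$ has no predecessor. By induction along the spine, all addresses there are tuples over this path. In particular the element of $\Max$ is on the path. It has no successor and is not $a_1$, so it is $a_n$ and $n\ge2$. Thus $S$, $\Min$ and $\Max$ have their standard meaning on the path, and $\Next$ is the lexicographic successor on its $k$-tuples. As the spine runs from the least tuple to the greatest, it visits them all.

Let $R\in\tau^=$. Any tuple over the path of length $a(R)$ is an initial segment of an address, so it lies in $R$ or in $R^c$. By the prohibitions, it does not lie in both. Consequently $\theta^-$ and $\theta$ agree on the path. Every $k$-tuple over the path has a name, and so satisfies $\theta^-$. The $\tau$-structure induced on the path therefore satisfies $\forall\bar x\,\theta$, and Theorem~\ref{thm:fagin} gives $F_{\str A}\in\cS$.
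\end{proof}

Conditions (W1)--(W3) only require certain pairs of slots to have equal values. Call the classes of the equivalence relation generated by these pairs \emph{nets}. A valid labelling is an assignment of bits to nets that satisfies (W4). If $\lst$ does not exist, (W4) is vacuous. Otherwise, for a cell $u$ and $i\le r$, let $N_i(u)$ be the net of the slot $(g_i,u,\lst)$. The instances of (W4) for $u$ involve only $N_1(u),\dots,N_r(u)$.

\begin{lemma}\label{lem:nets}
Let $\str A$ be a frame in which $\lst$ exists.
\begin{enumerate}
\item If the cell $u$ is not in the spine, then $N_i(u)\ne N_j(v)$ whenever $(i,u)\ne(j,v)$.
\item If $u$ and $v$ are in the spine, with addresses $\bar x$ and $\bar y$, then $N_i(u)=N_j(v)$ if and only if $x_i=y_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (W1) groups the slots into blocks $B(h,u,K)=\{(h,u,z):z\in K\}$, where $K$ is a component. Condition (W2) joins $B(f_i,u,\langle u\rangle)$ to $B(g_i,u,\langle u\rangle)$. Condition (W3) joins only blocks of the form $B(f_i,u,\langle\fst\rangle)$ with $u$ a cell.

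For (1), suppose first that $u\notin\langle\lst\rangle$. Then nothing is joined to $B(g_i,u,\langle\lst\rangle)$, and this block is $N_i(u)$. Suppose instead that $u\in\langle\lst\rangle$. Since $u$ is not in the spine, the frame is not total, so $\langle u\rangle$ contains no cell satisfying $\First$. Then $N_i(u)$ is the union of $B(f_i,u,\langle u\rangle)$ and $B(g_i,u,\langle u\rangle)$. In both cases the net determines $i$ and $u$.

For (2), we have $\langle\fst\rangle=\langle u\rangle=\langle\lst\rangle$, so $N_i(u)$ contains $(f_i,u,\fst)$. Likewise $N_j(v)$ contains $(f_j,v,\fst)$. If $x_i=y_j$, these slots are joined by (W3). For the converse, for each cell $w$ and each $m\le r$, tag the blocks $B(f_m,w,K)$ and $B(g_m,w,K)$ with the $m$th entry of the address of $w$. A tagged block is only ever joined to a block with the same tag. So $N_i(u)=N_j(v)$ implies $x_i=y_j$.
\end{proof}

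\begin{lemma}\label{lem:lab}
If $\cS$ has a satisfiable member, then $\Lab$ is equivalent to $\Ext(\cS)$.
\end{lemma}
\begin{proof}
The problem $\Ext(\cS)$ has both positive and negative inputs, so a reduction to it may simply accept or reject. The same holds for $\Lab$, as one-element structures show.

Take an instance of $\Lab$ with structure $\str A$. Reject if $\str A$ is not a frame. Compute the nets, and reject if the partial labelling gives two different values within one net. Otherwise it prescribes values for some of the nets. Accept if $\lst$ does not exist.

For each cell $u$ outside the spine, try all $2^r$ assignments to $N_1(u),\dots,N_r(u)$. Reject if none respects both the prescribed values and the instances of (W4) for $u$. By Lemma~\ref{lem:nets}(1), these nets occur in the constraints of no other cell, so the choices are independent of each other and of the spine. If the spine is empty, accept.

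If $\str A$ is total, the constraints that remain are those of the cells in the spine. By Lemmas~\ref{lem:total} and~\ref{lem:nets}(2), the nets involved correspond bijectively to the variables of $F_{\str A}$, and the constraints are exactly the clauses of $F_{\str A}$. Output $F_{\str A}$ with the partial assignment given by the prescribed values. Since $F_{\str A}\in\cS$, this has the same answer as the original instance.

Conversely, take an instance $(F,\rho)$ of $\Ext(\cS)$ with $n$ variables. Reject if $F\notin\cS$. Otherwise compute the expansion of Theorem~\ref{thm:fagin}, and interpret each $R^c$ as the complement of $R$ over $[n]$. For each $\bar x\in[n]^k$ add a new element $u_{\bar x}$, and put $(u_{\bar x},\bar x)$ in $\Name$. The result is a total frame $\str A$ with $F_{\str A}=F$, all of whose cells are in the spine. For each $j$ in the domain of $\rho$, give the slot $(g_1,u_{(j,\dots,j)},\lst)$ the value $\rho(j)$. The first reduction maps this instance back to $(F,\rho)$, so the two have the same answer.
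\end{proof}

\subsection{The Graph Reductions}

It remains to compare $\Lab$ with the graph problems. The point is that adding rails leaves the encoded structure unchanged, while adding any other edges is of no use in making a graph good.

\begin{lemma}\label{lem:rails}
Let $G\le G'$.
\begin{enumerate}
\item If $G'$ is tidy, then so is $G$. Every element of $G$ is then an element of $G'$ with the same ports, and inclusion is a homomorphism from $\str A(G)$ to $\str A(G')$.
\item If $G$ is tidy and all edges of $G'$ not in $G$ are rails of $G$, then $G'$ is tidy and each $R^*$ is the same in both graphs.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because the edge relation and all the relations $R^*$ of $G$ are contained in those of $G'$.

For (2), we use the words element and port with reference to $G$. Suppose that a port $p$ and an element $z$ have a common neighbour $w$ in $G'$. By (T2), one of the edges $pw$ and $wz$ is new. If $pw$ is new, then $w$ is an element. So $wz$ joins two elements, is not a rail, and is an edge of $G$, contrary to (T2). If $wz$ is new, then in the same way $pw$ is an edge of $G$ joining two ports. Hence there is no such $w$.

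It follows that no new edge lies in a triangle of $G'$. The two graphs have the same triangles, and hence the same relations $R^*$, the same elements and the same ports. So (T1) holds in $G'$. The first two parts of (T2) hold because new edges join ports to elements, and we have just proved the third.
\end{proof}

\begin{lemma}\label{lem:encode}
From a finite $\sigma$-structure $\str A$ one can compute in polynomial time a tidy graph $G_0$ with $\str A(G_0)=\str A$ in which no rail is an edge.
\end{lemma}
\begin{proof}
For each $u$ in $\str A$, add a tuple $\bar p$ of $4r$ new points and put $(u,\bar p)$ in $\Port$. Call the points of the resulting $\sigma'$-structure \emph{main vertices}, and give them the number $\ell(0)$. For each $R\in\sigma'$ and each $(x_1,\dots,x_a)\in R$, add a new \emph{centre} $y$ with number $\ell(R)$, new \emph{connectors} $y_1,\dots,y_a$ with numbers $\ell(1),\dots,\ell(a)$, and the edges $yy_j$ and $y_jx_j$. Call this graph the \emph{skeleton}. It is bipartite, with the connectors on one side. To obtain $G_0$, add for each skeleton edge a new vertex adjacent to its two ends. Also add, for each skeleton vertex $v$ with number $\ell$, a new cycle of length $\ell$ whose vertices are all adjacent to $v$.

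The neighbourhood of a skeleton vertex induces the disjoint union of its cycle and a matching. Every other vertex has degree at most $3$. So for $\ell\ge4$, the formula $\Hub_\ell$ holds exactly at the skeleton vertices with number $\ell$. Between skeleton vertices, $\Tri$ holds exactly on the skeleton edges. Each connector is adjacent to just one centre and one main vertex. It follows that $R^*=R$ for every $R\in\sigma'$. Finally, distinct main vertices are non-adjacent and have no common neighbour. Thus $G_0$ is tidy and no rail is an edge.
\end{proof}

\begin{lemma}\label{lem:graph}
Both $\Com(\cF)$ and $\Sand(\cF)$ are equivalent to $\Lab$.
\end{lemma}
\begin{proof}
We first reduce a common generalization of the two problems to $\Lab$. Given $G_1\le G_2$ and $b$, a \emph{solution} is an $\cF$-free graph $G$ with $G_1\le G\le G_2$ that has at most $b$ more edges than $G_1$. Completion is the case where $G_2$ is complete, and sandwich is the case where $b$ is the number of all pairs of vertices.

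Accept if the complete graph is a solution. Otherwise every solution is good, by Lemma~\ref{lem:F}. Reject if $G_1$ is not tidy, which is correct by Lemma~\ref{lem:rails}(1). The same lemma shows that a solution contains exactly one rail of each slot of $\str A(G_1)$. So reject if some slot has both rails in $G_1$ or neither rail in $G_2$. Let $b_0$ be the number of slots with no rail in $G_1$, and reject if $b<b_0$.

Now give a slot the value $c$ if its $c$-rail is in $G_1$ or its $(1-c)$-rail is not in $G_2$. By the tests just made and because $G_1\le G_2$, no slot receives both values. Output $\str A(G_1)$ with this partial labelling.

Suppose that $G$ is a solution. By Lemmas~\ref{lem:rails}(1) and~\ref{lem:pull}, $\str A(G_1)$ is a frame and the labelling encoded by $G$ restricts to a valid labelling of it. This extends the partial labelling, since $G_1\le G\le G_2$. Conversely, suppose that $\str A(G_1)$ is a frame and the partial labelling extends to a valid one. If a slot has value $c$ in the extension, then its $c$-rail is in $G_2$ and its other rail is not in $G_1$. Add all these $c$-rails to $G_1$. Exactly $b_0$ of them are new, and the resulting graph is good by Lemma~\ref{lem:rails}(2). So it is a solution.

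For the reductions from $\Lab$, take a nonempty structure $\str A$ with a partial labelling; the empty structure is a trivial positive instance. Compute $G_0$ as in Lemma~\ref{lem:encode}. Obtain $G_1$ from $G_0$ by adding the $c$-rail of each slot with prescribed value $c$, and obtain $G_2$ by adding all rails. Let $b_0$ be the number of slots with no prescribed value. By Lemma~\ref{lem:rails}(2), $G_1$ is tidy and $\str A(G_1)=\str A$. Two ports are non-adjacent even in $G_2$. So $G_2$ is not complete, and $G_1$ has at least $2b_0+1$ non-edges. The complete graph therefore solves neither the completion instance $(G_1,b_0)$ nor the sandwich instance $(G_1,G_2)$. The first reduction maps both back to the given instance of $\Lab$, so all three have the same answer.
\end{proof}

\subsection{Two Further Consequences}

A structure $\str B$ with a finite relational vocabulary is \emph{finitely bounded} if the finite structures that embed in it are exactly the finite models of some universal sentence. The problem $\CSP(\str B)$ asks whether a given finite structure has a homomorphism to $\str B$.

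\begin{corollary}
If $\PT\ne\NP$, then extensional ESO contains an NP-intermediate problem, and there is a finitely bounded structure $\str B$ such that $\CSP(\str B)$ is NP-intermediate.
\end{corollary}
\begin{proof}
Use the set $\cS_H$ of Lemma~\ref{lem:ladner}. For the first claim, consider structures with binary relations $E_1$ and $E_2$, and ask whether $E_1$ can be enlarged to the edge relation of an $\cF$-free graph contained in $E_2$. This problem is in extensional ESO. It is equivalent to $\Sand(\cF)$: replace $E_1$ by its symmetric closure and $E_2$ by the largest graph it contains, and reject if the former is not contained in the latter.

For the second, represent a labelling by binary relations $L_{h,c}$, where $L_{h,c}(u,z)$ means $h(u,z)=c$, and add a binary symbol $\sim$. Let $\mathcal D$ consist of the finite structures in which $\sim$ is an equivalence relation, every tuple of every relation lies within one class, and every class is a frame with a valid labelling. Then $\mathcal D$ is defined by a universal sentence and is closed under disjoint unions. Let $\str B$ be the disjoint union of one copy of each member of $\mathcal D$. The finite structures that embed in $\str B$ are exactly those in $\mathcal D$. So $\str B$ is finitely bounded, and $\CSP(\str B)$ is in NP, since one can guess the image of a homomorphism.

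An input maps to $\str B$ if and only if each of its connected components maps into a single $\sim$-class. Given a component, repeatedly identify two elements whenever a uniqueness axiom demands it. This ends in polynomial time with a quotient $\str A$ satisfying the uniqueness axioms, and every homomorphism to a frame factors through $\str A$. By Lemma~\ref{lem:pull}, the component maps to $\str B$ if and only if the relations $L_{h,c}$ of $\str A$ form a partial labelling that makes the $\sigma$-reduct of $\str A$ a positive instance of $\Lab$. Thus $\CSP(\str B)$ has a polynomial-time Turing reduction to $\Lab$.

Conversely, given a frame with a partial labelling, let $\sim$ hold of all pairs. The resulting structure is connected and is its own quotient, so it maps to $\str B$ exactly when the instance of $\Lab$ is positive. Hence $\CSP(\str B)$ is polynomial-time Turing equivalent to $\Lab$, which is NP-intermediate by Lemma~\ref{lem:lab}.
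\end{proof}

\section{Concluding Remarks}

Unless $\PT=\NP$, forbidding finitely many induced subgraphs is already enough to rule out a dichotomy for edge deletion, edge completion and sandwich problems. The proof rests on the contrast between a total successor relation and one with a gap. In~\cite{DS} this contrast is made hard for a formula to detect. Here it decides whether the constraints of an instance interact at all.

For sandwich problems, Theorem~\ref{thm:main} accounts for every complexity that occurs. Given a finite set $\cF$ of graphs with at least two vertices each, let $F_N$ have a variable for each pair from $[N]$ and a clause excluding each possible induced copy of a member of $\cF$. These clauses have bounded width. Apart from finitely many instances, $\Sand(\cF)$ is the extension problem of $\{F_N:N\ge3\}$. The theorem also gives examples without diagonalization. Let $\cS$ consist of the $3$-CNFs with $n$ variables whose clauses mention only the first $\log^2n$ of them. The resulting graph problems can be solved in quasi-polynomial time, and under the Exponential Time Hypothesis they are not in P.

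Our argument does not cover edge \emph{editing}, where both additions and deletions are allowed. An edit can destroy part of the encoded structure, so Lemma~\ref{lem:rails}(1) no longer applies. Does editing have a dichotomy for finite sets of forbidden induced subgraphs? Also, the sets $\cF$ that we obtain are very large, while deletion and completion have a dichotomy for sets of size one~\cite{AravindSS}. We do not know the least size at which it fails.

Finally, we make no claim that the structure $\str B$ is homogeneous. The conjecture of Bodirsky and Pinsker (see~\cite{Bod}), which predicts a dichotomy for reducts of finitely bounded homogeneous structures, is not affected. Our result shows that homogeneity cannot be dropped from it, even if one does not pass to reducts.

\end{document}
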